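\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\md}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The energy band of the Holstein polaron is monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an electron on $\Z^d$ coupled to optical phonons, and the lowest energy $E(P)$ of the system at total quasi-momentum $P$. In the continuum, Polzer proved that $E$ is nondecreasing in $|P|$, by a Gaussian representation which is not available on a lattice. We settle the lattice problem. For the Holstein model, in every dimension and for all values of the parameters, $E$ is nondecreasing in each $|P_j|$ over the whole Brillouin zone. Wherever the polaron is bound, each component of its velocity is at least the bare one times the quasi-particle weight, in absolute value, and this estimate is sharp. In dimensions one and two the band therefore has exactly $2^d$ critical points, all nondegenerate. The monotonicity and the velocity bound also hold for a class of dispersive phonons and long-range couplings. The main tool is a representation of integer-valued height functions on an arbitrary finite graph by random cuts carrying independent signs. It shows as well that the characteristic function of any height difference of the integer-valued Gaussian free field decreases on $[0,\pi]$.
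\end{abstract}

\section{Introduction}

In \cite{Pol}, Polzer proved that the energy--momentum relation $E(P)$ of the Fr\"ohlich polaron is a nondecreasing and concave function of $|P|^2$, whatever the strength of the coupling. Until then, little had been known at intermediate momenta beyond analyticity and the location of the minimum, see \cite{GL,LMM,Mol,Spo}. Desio and Seiringer \cite{DS} have since extended the result to a large class of models in $\mathbb R^d$, by means of a Dyson expansion.

The continuum description requires the polaron to be much larger than the lattice spacing. Otherwise the standard model is that of Holstein \cite{Hol}, in which an electron hops on $\Z^d$ and displaces a harmonic oscillator at the site it occupies:
\begin{equation}\label{holstein}
H=-t\Delta+\omega_0\sum_{x\in\Z^d}b_x^*b_x-g\sum_{x\in\Z^d}|x\rangle\langle x|\,(b_x+b_x^*).
\end{equation}
Here $\Delta$ is the discrete Laplacian, $t>0$ the hopping amplitude, $\omega_0>0$ the phonon frequency and $g>0$ the coupling constant. The lowest band of \eqref{holstein} has been computed accurately, see for instance \cite{BTB,RBL,WF}. It can be very far from a cosine, with an almost flat part in the outer Brillouin zone, but it is found to rise from the centre of the zone to its boundary. This is not a general feature of lattice polarons: when the phonons modulate the hopping, even the minimum of the band can leave the origin \cite{Mar}.

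For \eqref{holstein}, positivity arguments show that $E$ is minimal at $P=0$ and that the ground state undergoes no transition as the coupling varies \cite{GL,Low}. They do not compare two nonzero momenta, and as far as we know the monotonicity of the band has remained open, even for $d=1$. The obstacle is the following. In the continuum every propagator is a mixture of Gaussians, so every Feynman diagram is a mixture of Gaussians in $P$, hence decreasing. On the lattice the internal vertices are summed over $\Z^d$. A diagram then becomes the characteristic function of an integer-valued height function on a graph which is in general not planar, and there is no formula for it. Our aim is to show that such a function is nevertheless monotone, and to draw the consequences for the band.

We work at fixed total quasi-momentum, with a slightly more general model. Let $\T^d=(\mathbb R/2\pi\Z)^d$, with its Haar probability measure $\md q$ and with coordinates taken in $[-\pi,\pi]$. Let $\Fc=\bigoplus_{n\ge0}L^2_{\rm sym}((\T^d)^n)$ be the Fock space, $\Omega$ its vacuum and $N$ the number operator. We set
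$$(a(q)\psi)_n(q_1,\dots,q_n)=\sqrt{n+1}\,\psi_{n+1}(q,q_1,\dots,q_n),\qquad a(f)=\int\overline{f(q)}\,a(q)\,\md q,$$
and, for $P\in\T^d$,
\begin{equation}\label{fibre}
H(P)=H_0(P)-\phi,\qquad \phi=a(v)+a^*(v).
\end{equation}
On the $n$-phonon sector, $H_0(P)$ is the multiplication by
$$\eps(P-q_1-\dots-q_n)+\omega(q_1)+\dots+\omega(q_n),\qquad\hbox{where }\ \eps(k)=2t\sum_{j=1}^d(1-\cos k_j).$$
The function $\omega$ is the phonon dispersion and $v$ is the form factor. The Holstein Hamiltonian \eqref{holstein} is unitarily equivalent to the direct integral of the operators \eqref{fibre} with $\omega\equiv\omega_0$ and $v\equiv g$.

Section~\ref{sec:band} contains the assumptions on $\omega$ and $v$ and the results on the band. Section~\ref{sec:heights} presents the results on height functions on which they rest. We comment on both in Section~\ref{sec:discussion}, and the proofs are given in Section~\ref{sec:proofs}.

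\section{Monotonicity and binding results}\label{sec:band}

\subsection{The class of models}

Let $\N=\{0,1,\dots\}$, and let $\Cc$ be the set of functions $f:\T^d\to[0,+\infty]$ of the form
\begin{equation}\label{classC}
f(q)=\sum_{m\in\N^d}c_m\prod_{j=1}^d\cos^{2m_j}(q_j/2),\qquad 0\le c_m<+\infty.
\end{equation}
We write $P'\preceq P$ when $|P'_j|\le|P_j|$ for all $j$. Every $f\in\Cc$ satisfies $f(P')\ge f(P)$ in that case. Throughout the paper we assume that
\begin{equation}\label{hyp}
\inf\omega>0,\quad K-\omega\in\Cc\ \hbox{ for some constant }K,\qquad v\ge0,\quad v\not\equiv0,\quad v^2\in\Cc\cap L^1(\T^d).
\end{equation}
In particular $\omega$ is continuous and $v>0$ almost everywhere.

The Holstein model satisfies \eqref{hyp}. With $D(q)=\sum_j\sin^2(q_j/2)=d-\sum_j\cos^2(q_j/2)$, the binomial series shows that one may also take $\omega=(\omega_0^2+cD)^{1/2}$ with $c\ge0$, which describes oscillators joined by springs. One may take $v^2=g^2/\omega$, or the lattice Fr\"ohlich coupling $v^2=g^2/(\kappa^2+D)$, where $\kappa=0$ is allowed if $d\ge3$.

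\subsection{The ground state energy}

Since $\|\phi\psi\|\le2\|v\|\,\|(N+1)^{1/2}\psi\|$, the operator $H(P)$ is self-adjoint on the domain of $N$ and bounded below. The vectors with finitely many nonzero components, which we call \emph{finite vectors}, form a core. We define the ground state energy and the quasi-particle weight by
$$E(P)=\inf{\rm spec}\,H(P),\qquad Z(P)=\big\|\one_{\{E(P)\}}(H(P))\,\Omega\big\|^2 .$$
By Lemma~\ref{lem:PF} below, $Z(P)>0$ if and only if $H(P)$ has a ground state. Our main result is the following.

\begin{theorem}[Monotonicity of the band]\label{th:main}
Let $d\ge1$, $t>0$, and assume \eqref{hyp}. Then, whenever $P'\preceq P$,
\begin{equation}\label{main}
E(P)-E(P')\ \ge\ Z(P)\,\big(\eps(P)-\eps(P')\big)\ \ge\ 0 .
\end{equation}
Moreover, on $(-\pi,\pi)^d$, $E$ is a concave function of $(s_1,\dots,s_d)$, where $s_j=-\log\cos^2(P_j/2)$.
\end{theorem}

\begin{remark}
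Some assumption on $\omega$ is necessary. Take $d=1$, $t=2$, $\omega(q)=4+\cos q$ and $v\equiv g$. For $g=0$ one has $E(\pi)\le\omega(\pi)=3$. At $P=\pi/2$, the sectors with no phonon, one phonon and several phonons have energies at least $4$, $8-\sqrt{17}$ and $6$, respectively. Hence $E(\pi/2)>E(\pi)$. This persists for small $g>0$, because $\pm\phi\le g(N+1)$.
\end{remark}

\subsection{Bound polaron vs free phonon}

The system can also carry the momentum $P$ by giving part of it to a distant phonon. The least energy of such states, and the region where the polaron lies below them, are
$$E_1(P)=\min_{q\in\T^d}\big(E(P-q)+\omega(q)\big),\qquad \Bc=\{P\in\T^d:E(P)<E_1(P)\}.$$
The set $\Bc$ is open. On it, $E(P)$ is a simple isolated eigenvalue, $E$ and $Z$ are real analytic, and $Z>0$. These facts are classical in the continuum \cite{Mol,Spo}, and we prove them for our model in Lemma~\ref{lem:threshold}.

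\begin{corollary}[Velocity and critical points]\label{cor:velocity}
For every $P\in\Bc$ and every $j$ such that $0\le P_j\le\pi$,
\begin{equation}\label{velocity}
\partial_jE(P)\ \ge\ 2t\,Z(P)\sin P_j .
\end{equation}
The critical points of $E$ in $\Bc$ are exactly the points of $\Bc\cap\{0,\pi\}^d$. Each is nondegenerate, and its Morse index is the number of its coordinates equal to $\pi$.
\end{corollary}

\begin{remark}
The right-hand side of \eqref{velocity} cannot be multiplied by a constant larger than~$1$. For the Holstein model with $t=0$, the ground state is a coherent state, and $Z=e^{-\lambda}$ with $\lambda=g^2/\omega_0^2$. First order perturbation theory gives $\partial_jE(P)=2te^{-\lambda}\sin P_j+O(t^2)$ as $t\to0$.
\end{remark}

For the Holstein model itself we obtain the following description.

\begin{corollary}[Shape of the Holstein band]\label{cor:holstein}
Let $\omega\equiv\omega_0>0$ and $v\equiv g>0$.
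\begin{enumerate}
\item[(i)] The set $\Bc$ contains $0$, and if $P\in\Bc$ and $P'\preceq P$, then $P'\in\Bc$. Outside $\Bc$ one has $E\equiv E(0)+\omega_0$, and outside the closure of $\Bc$ there is no ground state.
\item[(ii)] If $d\le2$, then $\Bc=\T^d$. Thus $E$ is analytic on $\T^d$, strictly increasing in each $|P_j|$, and has exactly $2^d$ critical points, all nondegenerate.
\end{enumerate}
\end{corollary}

The equality $\Bc=\T^d$ in (ii) comes from the mechanism found by Spohn \cite{Spo} in the continuum. The statements on the shape of $\Bc$ and of $E$ are consequences of \eqref{main}.

\section{Height functions on an arbitrary graph}\label{sec:heights}

In this section $G=(V,\mathcal E)$ is a finite connected graph, possibly with multiple edges, and $o\in V$ is a root. A \emph{height function} is a map $h:V\to\Z$ with $h(o)=0$. We orient the edges arbitrarily and denote by $\nabla_eh$ the increment of $h$ along $e$. The \emph{cut} $\partial A$ of a set $A\subset V$ consists of the edges with exactly one end in $A$.

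\subsection{The case of unit steps}

For $S\subset\mathcal E$, let $\Kc(S)$ be the finite set of height functions $k$ such that $|\nabla_ek|=1$ for $e\in S$ and $\nabla_ek=0$ for $e\notin S$. In particular, $\Kc(\mathcal E)$ is the set of graph homomorphisms from $G$ to $\Z$ vanishing at $o$.

\begin{theorem}[Random cuts with independent signs]\label{th:cuts}
Assume that $\Kc(S)\ne\emptyset$. There is a random finite family $(A_1,\dots,A_r)$ of subsets of $V\setminus\{o\}$, whose cuts form a partition of $S$, such that
\begin{equation}\label{rep}
k=\sigma_1\one_{A_1}+\dots+\sigma_r\one_{A_r}
\end{equation}
is uniformly distributed on $\Kc(S)$. Here the $\sigma_i$ are independent uniform signs, independent of the family.
\end{theorem}

For $x,y\in V$, let $M$ be the number of indices $i$ such that $A_i$ contains exactly one of $x$ and $y$. By \eqref{rep}, $k(y)-k(x)$ is distributed as a simple random walk stopped at the independent time $M$. That is,
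\begin{equation}\label{srw}
\Ex\,e^{i\theta(k(y)-k(x))}=\Ex\,(\cos\theta)^M,\qquad\theta\in\mathbb R,
\end{equation}
and $M$ has the parity of $k(y)-k(x)$. As the cuts are disjoint, $M\le{\rm dist}(x,y)$. For $S=\mathcal E$ this refines the theorem of Benjamini, H\"aggstr\"om and Mossel \cite{BHM}, according to which $|k(y)-k(x)|$ is stochastically dominated by the modulus of a walk of ${\rm dist}(x,y)$ steps.

\subsection{The case of general weights}

For each edge $e$, let $w_e:\Z\to[0,+\infty)$ be the sequence of Fourier coefficients of a bounded nonzero function $f_e\in\Cc$ of one variable. We consider the random height function $h$ whose law is proportional to
\begin{equation}\label{gibbs}
\prod_{e\in\mathcal E}w_e(\nabla_eh).
\end{equation}

\begin{theorem}[Monotone characteristic function]\label{th:weights}
For all $x,y\in V$ there is a random variable $M'\in\N$ such that
$$\Ex\,e^{i\theta(h(y)-h(x))}=\Ex\,\cos^{2M'}(\theta/2),\qquad\theta\in\mathbb R .$$
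In particular, this function is strictly decreasing on $[0,\pi]$, unless $h(y)=h(x)$ almost surely.
\end{theorem}

The theorem covers the three usual models, with arbitrary edge-dependent parameters $0<\rho<1$ and $J>0$: the integer-valued Gaussian free field, the solid-on-solid model, and the Bessel weights dual to the XY model. Indeed, with $c=\cos^2(q/2)$,
\begin{gather*}
\sum_{n\in\Z}\rho^{n^2}e^{inq}=\prod_{j\ge1}(1-\rho^{2j})\big((1-\rho^{2j-1})^2+4\rho^{2j-1}c\big),\\
\sum_{n\in\Z}\rho^{|n|}e^{inq}=\frac{1-\rho^2}{(1+\rho)^2-4\rho c},\qquad\sum_{n\in\Z}I_n(J)\,e^{inq}=e^{-J}e^{2Jc},
\end{gather*}
the first identity being Jacobi's triple product. In the Gaussian case, the characteristic function is the correlation of two opposite fractional charges in a lattice Coulomb gas \cite{FS}. Its monotonicity in the temperature is due to Regev and Stephens-Davidowitz \cite{RSD}, while Theorem~\ref{th:weights} gives its monotonicity in the charge.

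The polaron problem uses Theorem~\ref{th:weights} in the following form.

\begin{proposition}[Lattice diagrams]\label{prop:diagram}
Let $J_1,\dots,J_n$ be nonempty intervals of $\{0,\dots,L\}$. Let $f_0,\dots,f_L\in\Cc$ be bounded and let $g_1,\dots,g_n\in\Cc$ be integrable on $\T^d$. Then
$$I(P)=\int_{(\T^d)^n}\ \prod_{l=0}^Lf_l\Big(P-\sum_{i:\,l\in J_i}q_i\Big)\prod_{i=1}^ng_i(q_i)\,\md q_i$$
defines a bounded function in $\Cc$.
\end{proposition}

The conservation of momentum on a graph is essential here, and general integer combinations of the $q_i$ are not allowed. For instance, for $d=1$, $f(q)=\cos^4(q/2)$ and $g_1(q)=\cos^2(q/2)$, one finds $\int f(P-q)\,g_1(2q)\,\md q=(6+\cos2P)/32$, which is not monotone on $[0,\pi]$.

\section{Discussion}\label{sec:discussion}

The coupling to Holstein phonons can flatten the band considerably, but it never reverses the direction of motion of the particle, and it creates no new critical point below the one-phonon threshold (Theorem~\ref{th:main} and Corollary~\ref{cor:velocity}). In dimensions one and two, the van Hove singularities of the lowest band thus come from the same momenta, and are of the same type, as for the free electron (Corollary~\ref{cor:holstein}). No parameter is assumed to be small, so this includes the crossover between large and small polarons.

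The passage from diagrams to the spectrum follows the continuum theory. The use of the Dyson expansion is that of \cite{DS}. The use of irreducible diagrams to obtain strict monotonicity, and to exclude ground states in the flat region, is the operator form of the renewal argument of \cite{Pol}. The new step is Proposition~\ref{prop:diagram}, together with the choice of the class $\Cc$. The obvious lattice substitute for Gaussian mixtures, namely the mixtures of the functions $e^{J\cos q}$ with $J\ge0$, is not even stable under convolution. Indeed, the convolution of $e^{J\cos q}$ with itself is $\sum_mJ^{2m}\cos^{2m}(q/2)/m!^2$, which is not log-convex in $\cos q$.

On a planar graph, representations by independently oriented level lines are a familiar tool, see for example \cite{EL}. The proof of Theorem~\ref{th:cuts} needs no embedding, and the sets $A_i$ may cross. It uses the half-sum and half-difference of two configurations, as in Ginibre's inequalities \cite{Gin}. The idea of turning such a comparison into an induction on the set of edges is borrowed from the counting of Eulerian orientations by Csikv\'ari and Imolay \cite{CI}.

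Some questions are left open. We do not know whether $E$ is concave in the variables $1-\cos P_j$, which would be stronger than the concavity in Theorem~\ref{th:main}. We do not determine the size of $\Bc$ for $d\ge3$. Finally, the proof of Proposition~\ref{prop:diagram} treats the coordinates separately, so it does not apply to the triangular lattice.

\section{Proofs of the main results}\label{sec:proofs}

We first prove the results of Section~\ref{sec:heights}. Section~\ref{sec52} then collects three lemmas on $H(P)$, and the results of Section~\ref{sec:band} are deduced in Section~\ref{sec53}.

The class $\Cc$ is stable under products. By Tonelli's theorem, it is also stable under countable sums and integrals with respect to a parameter, provided the result is finite at $0$. In the latter case the coefficients $c_m$ are measurable in the parameter, being Taylor coefficients in the variables $\cos^2(q_j/2)$. We use these facts without further mention.

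\subsection{Proofs of Theorems~\ref{th:cuts}--\ref{th:weights} and Proposition~\ref{prop:diagram}}

\begin{proof}[Proof of Theorem~\ref{th:cuts}]
We argue by induction on $|S|$, the graph being fixed. Since $G$ is connected, $\Kc(\emptyset)=\{0\}$, and the empty family works for $S=\emptyset$. Let now $S\ne\emptyset$. The map $k\mapsto-k$ preserves $\Kc(S)$ and has no fixed point, so that $|\Kc(S)|\ge2$.

Assume first that $\Kc(S)=\{k,-k\}$. The values of $k$ form an interval of $\Z$ containing $0$. If there were an integer $c$ with $\min k<c<\max k$, then $|k-c|-|c|$ would belong to $\Kc(S)$ and would take fewer values than $\pm k$, which is impossible. Hence $k$ takes exactly two values, and $\Kc(S)=\{\one_A,-\one_A\}$ for some $A\subset V\setminus\{o\}$ with $\partial A=S$. The family reduced to $A$ works.

Assume now that $|\Kc(S)|>2$, and let
$$\mathcal P=\{(k,k')\in\Kc(S)^2:\ k'\ne k,\ k'\ne-k\}.$$
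For $(k,k')\in\mathcal P$, we set
$$R=\{e\in S:\nabla_ek=\nabla_ek'\},\qquad\alpha=\frac{k+k'}2,\qquad\beta=\frac{k-k'}2 .$$
The increments of $\alpha$ are $\pm1$ on $R$ and $0$ elsewhere. Those of $\beta$ are $\pm1$ on $S\setminus R$ and $0$ elsewhere. Both functions vanish at $o$, so they are integer-valued. Thus $\alpha\in\Kc(R)$ and $\beta\in\Kc(S\setminus R)$, and the conditions $k'\ne k$ and $k'\ne-k$ mean that $R\ne S$ and $R\ne\emptyset$. Conversely, every such triple $(R,\alpha,\beta)$ comes from the single pair $(\alpha+\beta,\alpha-\beta)\in\mathcal P$. We have obtained a bijection
\begin{equation}\label{bijection}
\mathcal P\ \longrightarrow\bigsqcup_{\emptyset\ne R\subsetneq S}\Kc(R)\times\Kc(S\setminus R).
\end{equation}

Choose $(k,k')$ uniformly in $\mathcal P$. Each $k$ has exactly $|\Kc(S)|-2$ partners, so $k$ is uniform on $\Kc(S)$. By \eqref{bijection}, conditionally on $R$, the functions $\alpha$ and $\beta$ are independent and uniform on $\Kc(R)$ and $\Kc(S\setminus R)$. The induction hypothesis applies to $R$ and to $S\setminus R$. Given $R$, we sample the two corresponding families independently and concatenate them. Their cuts partition $S$, and the associated sum \eqref{rep} has the law of $\alpha+\beta=k$.
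\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
For $m\in\N$ one has
\begin{equation}\label{binomial}
\cos^{2m}(q/2)=\sum_{n=-m}^mB_m(n)\,e^{inq},\qquad B_m(n)=4^{-m}\binom{2m}{m+n},
\end{equation}
and we set $B_m(n)=0$ for $|n|>m$. Hence $w_e=\sum_mc_{e,m}B_m$, with $c_{e,m}\ge0$ and $0<\sum_mc_{e,m}=f_e(0)<+\infty$. The total mass of \eqref{gibbs} is positive, as $h=0$ shows. It is finite, as one sees by summing over the increments along a spanning tree and bounding the other factors. Expanding the product, we see that the law of $h$ is a mixture of the laws associated with weights $w_e=B_{m_e}$, $m_e\in\N$. It is enough to treat these.

Let $G'$ be obtained from $G$ by replacing each edge $e$ with $m_e\ge1$ by a path of $2m_e$ edges, and keeping the edges with $m_e=0$. Let $S$ be the set of all edges of these paths, and consider $\Kc(S)$ in $G'$. Every $k\in\Kc(S)$ is even on $V$. There are $4^mB_m(n)$ walks of $2m$ unit steps with displacement $2n$. Therefore, for any height function $h$ on $G$, the number of $k\in\Kc(S)$ such that $k=2h$ on $V$ equals $\prod_e4^{m_e}B_{m_e}(\nabla_eh)$. In particular $\Kc(S)\neq\emptyset$, and if $k$ is uniform on $\Kc(S)$, the restriction of $k/2$ to $V$ has the law of $h$.

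We apply \eqref{srw} in $G'$, with $\theta/2$ in place of $\theta$. Since $k(y)-k(x)$ is even, so is $M$, and the formula holds with $M'=M/2$. The last assertion follows, because $\cos^{2m}(\theta/2)$ is strictly decreasing on $[0,\pi]$ for $m\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
Clearly $I\le\prod_l\|f_l\|_\infty\prod_i\|g_i\|_1$. After expanding all factors as in \eqref{classC}, we may assume that each of them is a single monomial. The integral is then a product over the $d$ coordinates, so we may also assume that $d=1$.

Write $J_i=\{a_i,\dots,b_i-1\}$. Let $G$ be the graph with vertices $0,\dots,L+1$ and root $0$, with one edge from $l$ to $l+1$ for each factor $f_l$, and one edge from $a_i$ to $b_i$ for each factor $g_i$. Let $\cos^{2m_e}(\cdot/2)$ be the factor attached to the edge $e$. We expand each $f_l$ by \eqref{binomial}, and write its summation index as $h(l+1)-h(l)$, where $h(0)=0$. The product of the exponentials telescopes to
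$$e^{iPh(L+1)}\prod_{\nu=1}^ne^{-iq_\nu(h(b_\nu)-h(a_\nu))}.$$
Integrating over $q_1,\dots,q_n$ gives
$$I(P)=\sum_he^{iPh(L+1)}\prod_eB_{m_e}(\nabla_eh),$$
where the sum runs over the height functions on $G$. By Theorem~\ref{th:weights}, $I\in\Cc$.
\end{proof}

\subsection{Three lemmas on the fibre Hamiltonian}\label{sec52}

Let $\bar\Pi$ be the orthogonal projection onto $\Omega^\perp$, and let $\bar H(P)=\bar\Pi H(P)\bar\Pi$, acting in $\Omega^\perp$. Note that $\bar H(P)\ge E(P)$ and $\phi\Omega\in\Omega^\perp$. For $T>0$ we set
$$F_T(P)=\langle\Omega,e^{-TH(P)}\Omega\rangle,\qquad\bar F_T(P)=\langle\phi\Omega,e^{-T\bar H(P)}\phi\Omega\rangle .$$

\begin{lemma}[Expansion in diagrams]\label{lem:dyson}
The functions $F_T$ and $\bar F_T$ belong to $\Cc$, and
\begin{equation}\label{rainbow}
\bar F_T(P)\ge\int v(q)^2\,e^{-T\omega(q)}F_T(P-q)\,\md q .
\end{equation}
\end{lemma}

\begin{proof}
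Let $\Pi$ be either the identity or $\bar\Pi$, and write $H=H(P)$, $H_0=H_0(P)$. Let $\Delta_n$ be the simplex of those $(\tau_0,\dots,\tau_n)\in[0,T]^{n+1}$ whose sum is $T$, with its uniform measure of mass $T^n/n!$. We claim that, for a vector $\psi=\Pi\psi$ with at most $m$ phonons,
\begin{equation}\label{dyson}
e^{-T\Pi H\Pi}\psi=\sum_{n\ge0}\int_{\Delta_n}e^{-\tau_nH_0}\,\Pi\phi\,e^{-\tau_{n-1}H_0}\cdots\Pi\phi\,e^{-\tau_0H_0}\psi\ \md\tau .
\end{equation}
If $\phi$ is replaced by the bounded operator $\one_{\{N\le\Lambda\}}\phi\one_{\{N\le\Lambda\}}$, this is the usual Dyson series. The truncated Hamiltonians are bounded below by $\min(E(P),0)$ and converge on finite vectors as $\Lambda\to+\infty$, so their semigroups converge strongly. On the right-hand side, the $n$-th term does not depend on $\Lambda$ once $\Lambda\ge m+n$. Since $H_0\ge0$, its norm is always at most $(2T\|v\|)^n\sqrt{(m+n)!/m!}\;\|\psi\|/n!$, which is summable. This proves \eqref{dyson}.

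We take $\psi=\Omega$, $\Pi$ the identity, and the scalar product with $\Omega$. The odd terms vanish. In the term of order $2n$, we move the annihilation operators to the right, using the commutation relations and $a(q)H_0(P)=(H_0(P-q)+\omega(q))\,a(q)$. Each of them must absorb a phonon created earlier. This gives Wick's sum over the partitions $\pi$ of $\{1,\dots,2n\}$ into pairs $a_i<b_i$, where the $i$-th phonon is present during the time intervals of index $l\in J_i=\{a_i,\dots,b_i-1\}$. Explicitly,
$$F_T(P)=\sum_{n\ge0}\sum_\pi\int_{\Delta_{2n}}I_{\pi,\tau}(P)\,\md\tau,$$
with
$$I_{\pi,\tau}(P)=\int\prod_{l=0}^{2n}\exp\Big(-\tau_l\,\eps\Big(P-\sum_{i:\,l\in J_i}q_i\Big)\Big)\prod_{i=1}^nv(q_i)^2\exp\Big(-\omega(q_i)\sum_{l\in J_i}\tau_l\Big)\md q_i .$$
The same computation applies to $\bar F_T$. Here the first and last time intervals are absent, and $\bar\Pi$ removes the pairings for which some other interval contains no phonon. Calling $\pi$ \emph{irreducible} if $\bigcup_iJ_i=\{1,\dots,2n-1\}$, we get
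$$\bar F_T(P)=\sum_{n\ge1}\ \sum_{\pi\ \rm irreducible}\ \int_{\Delta_{2n-2}}I_{\pi,(0,\tau,0)}(P)\,\md\tau .$$

Now $4td-\eps$ and $K-\omega$ are bounded elements of $\Cc$. By the exponential series, $e^{-s\eps}$ and $v^2e^{-s\omega}$ belong to $\Cc$ for all $s\ge0$. Proposition~\ref{prop:diagram} then shows that every $I_{\pi,\tau}$ belongs to $\Cc$, and hence so do $F_T$ and $\bar F_T$.

Lastly, any pairing which contains the pair $\{1,2n\}$ is irreducible. The contributions of these pairings to $\bar F_T$ add up to the right-hand side of \eqref{rainbow}, and the other contributions are nonnegative.
\end{proof}

The next two lemmas are lattice versions of standard facts, see \cite{Miy,Mol,Pol,Spo}.

\begin{lemma}[The vacuum detects the ground state]\label{lem:PF}
For every $P\in\T^d$,
\begin{equation}\label{limit}
E(P)=-\lim_{T\to+\infty}\frac1T\log F_T(P).
\end{equation}
If $E(P)$ is an eigenvalue of $H(P)$, then it is simple and $Z(P)>0$.
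\end{lemma}

\begin{proof}
By \eqref{dyson} and density, $e^{-TH}$ preserves the cone of vectors with nonnegative components. All components of $\Psi=e^{-H}\Omega$ are positive almost everywhere, as the terms with creation operators only show. Hence the vectors $\psi$ such that $|\psi|\le C\Psi$ for some constant $C$ are dense, and for them
$$\langle\psi,e^{-TH}\psi\rangle\le C^2\langle\Psi,e^{-TH}\Psi\rangle=C^2F_{T+2}(P).$$
The right-hand side of \eqref{limit} exists and is the bottom $e_0\ge E(P)$ of the support of the spectral measure of $\Omega$. By the last inequality, the spectral measures of a dense set of vectors are supported in $[e_0,+\infty)$. Thus $e_0=E(P)$.

Let $\psi\ne0$ be a ground state. Since $\langle|\psi|,e^{-H}|\psi|\rangle\ge\langle\psi,e^{-H}\psi\rangle$, the vector $|\psi|$ is a ground state too. Therefore
$$|\langle\Omega,\psi\rangle|=\langle\Omega,|\psi|\rangle=e^{E(P)}\langle\Psi,|\psi|\rangle>0 .$$
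So no ground state is orthogonal to $\Omega$, which proves both assertions.
\end{proof}

\begin{lemma}[The one-phonon threshold]\label{lem:threshold}
One has $E\le E_1$ on $\T^d$. The set $\Bc$ is open, and on it $E(P)$ is a simple isolated eigenvalue, $E$ and $Z$ are real analytic, and $Z>0$.
\end{lemma}

\begin{proof}
The operator $H(P)-H(0)$ is bounded and depends analytically on $P$. Hence $E$ and $E_1$ are continuous, and $\Bc$ is open.

Fix $q\in\T^d$ and a finite unit vector $\psi$. Let $u_n$ be the $L^2$-normalised indicator functions of balls shrinking to $q$. They tend weakly to $0$, so that $\langle v,u_n\rangle\to0$ and $a(u_n)\psi'\to0$ for every finite vector $\psi'$. Consequently $\langle a^*(u_n)\psi,a^*(u_n)\psi'\rangle\to\langle\psi,\psi'\rangle$. As $\eps$ and $\omega$ are uniformly continuous, we also have
$$H(P)\,a^*(u_n)\psi-a^*(u_n)\big(H(P-q)+\omega(q)\big)\psi\to0 .$$
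Using $a^*(u_n)\psi$ as a trial vector gives $E(P)\le\langle\psi,H(P-q)\psi\rangle+\omega(q)$. Thus $E(P)\le E_1(P)$.

Let now $P\in\Bc$, and suppose that $E=E(P)$ belongs to the essential spectrum. There is then an orthonormal sequence $(\psi^k)$ such that $\psi^k$ lies in the spectral subspace of $[E,E+1/k]$. Set $\rho^k=(H(P)-E)\psi^k$. Since $N$ is bounded relative to $H(P)$, the sequence $\|N\psi^k\|$ is bounded, and $\int\|a(q)\rho^k\|^2\md q=\langle\rho^k,N\rho^k\rangle\to0$. For almost every $q$, the commutation relations give
$$\big(H(P-q)+\omega(q)-E\big)\,a(q)\psi^k=v(q)\psi^k+a(q)\rho^k .$$
This holds in each sector, and therefore in the operator sense, because the finite vectors form a core. Since $P\in\Bc$, the operator on the left has a bounded inverse $R(q)$, which is norm-continuous in $q$. Hence
$$a(q)\psi^k=v(q)R(q)\psi^k+R(q)\,a(q)\rho^k .$$
In $L^2(\T^d;\Fc)$, the first term is continuous under translations of $q$, uniformly in $k$, and the second term tends to $0$. By symmetry in the phonon variables, for each $n\ge1$ the components $(\psi^k_n)_k$ satisfy the Kolmogorov--Riesz compactness criterion in $L^2((\T^d)^n)$. Together with the bound on $\|N\psi^k\|$, this makes $(\psi^k)$ relatively compact in $\Fc$, which is absurd for an orthonormal sequence.

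Thus $E(P)$ is an isolated eigenvalue. It is simple and $Z(P)>0$ by Lemma~\ref{lem:PF}. The analyticity of $E$ and $Z$ follows from that of the Riesz projection.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:main} and Corollaries~\ref{cor:velocity} and~\ref{cor:holstein}}\label{sec53}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P'\preceq P$. Lemma~\ref{lem:dyson} gives $F_T(P')\ge F_T(P)$, so that $E(P')\le E(P)$ by \eqref{limit}. In the variables $s_j$, the function $F_T=\sum_mc_me^{-m\cdot s}$ is log-convex by H\"older's inequality, and \eqref{limit} gives the concavity of $E$.

For $z<E(P)$, we introduce the Green function and the self-energy
$$\mathcal G(P,z)=\langle\Omega,(H(P)-z)^{-1}\Omega\rangle>0,\qquad\Sigma(P,z)=\langle\phi\Omega,(\bar H(P)-z)^{-1}\phi\Omega\rangle .$$
They are the integrals of $e^{zT}F_T(P)$ and $e^{zT}\bar F_T(P)$ over $T>0$. Since $H(P)\Omega=\eps(P)\Omega-\phi\Omega$, the Schur complement formula and the spectral theorem yield
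\begin{equation}\label{schur}
\frac1{\mathcal G(P,z)}=\eps(P)-z-\Sigma(P,z),\qquad\mathcal G(P,z)\ge\frac{Z(P)}{E(P)-z}.
\end{equation}
Take $z<E(P')$, so that \eqref{schur} holds at both $P$ and $P'$. By Lemma~\ref{lem:dyson}, $\Sigma(P,z)\le\Sigma(P',z)$. Therefore
$$E(P)-z\ \ge\ \frac{Z(P)}{\mathcal G(P,z)}\ \ge\ Z(P)\Big(\frac1{\mathcal G(P',z)}+\eps(P)-\eps(P')\Big)\ \ge\ Z(P)\big(\eps(P)-\eps(P')\big).$$
Letting $z$ increase to $E(P')$ proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:velocity}]
By Theorem~\ref{th:main}, $E$ is even in each $P_j$. It is also periodic, so $\partial_jE$ vanishes at the points of $\Bc$ where $P_j\in\{0,\pi\}$. If $0<P_j<\pi$, we apply \eqref{main} to the point $P'$ obtained by replacing $P_j$ with $P_j-\delta$, divide by $\delta$, and let $\delta\to0^+$. This proves \eqref{velocity}. As $Z>0$ on $\Bc$, it also identifies the critical points.

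At such a point, the Hessian of $E$ is diagonal by symmetry. Dividing \eqref{velocity} by $P_j$, or by $P_j-\pi$, and passing to the limit, we find $\partial_j^2E\ge2tZ>0$ if $P_j=0$, and $\partial_j^2E\le-2tZ<0$ if $P_j=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holstein}]
(i) Since $E$ is minimal at $0$, one has $E_1\equiv E(0)+\omega_0$. Hence $\Bc=\{E<E(0)+\omega_0\}$, and its stated properties follow from the monotonicity of $E$. Outside $\Bc$, Lemma~\ref{lem:threshold} gives $E=E(0)+\omega_0$.

If $P$ is not in the closure of $\Bc$, then $P\ne0$ and $P'=(1-\delta)P\notin\Bc$ for small $\delta>0$. Thus $E(P')=E(P)$ and $\eps(P')<\eps(P)$, so \eqref{main} forces $Z(P)=0$. By Lemma~\ref{lem:PF}, $H(P)$ has no ground state.

(ii) Let $d\le2$ and suppose that $E(P)=E(0)+\omega_0$ for some $P$. For $z<E(P)$, we multiply \eqref{rainbow} by $e^{zT}$, integrate over $T$, and use \eqref{schur}. This gives
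$$\eps(P)-z\ >\ \Sigma(P,z)\ \ge\ g^2\int\mathcal G(k,z-\omega_0)\,\md k\ \ge\ g^2\int_{\Bc}\frac{Z(k)}{E(k)+\omega_0-z}\,\md k .$$
Letting $z$ increase to $E(P)$, we deduce by monotone convergence that $Z(k)/(E(k)-E(0))$ is integrable near $k=0$. But $0\in\Bc$, so near this point $Z$ is bounded below by a positive constant and $E(k)-E(0)\le C|k|^2$. This is a contradiction, since $|k|^{-2}$ is not locally integrable for $d\le2$. Hence $\Bc=\T^d$, and the remaining assertions follow from Lemma~\ref{lem:threshold} and Corollary~\ref{cor:velocity}.
\end{proof}

\end{document}
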